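# A short proof of Mazur's reduction theorem for finite arithmetic subgroups of $GL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kitaoka conjectured that a finite, Galois stable subgroup of $GL_n(O_K)$ has all its entries in the maximal abelian subextension of $K/\mathbb{Q}$. M. Mazur reduced this conjecture to certain elementary abelian $p$-groups. We prove his reduction by a single induction on $n$, using no earlier result on the conjecture. The proof gives the finer "A-type" form of the conjecture directly. It also shows that for subgroups of $GL_n$ only elementary abelian groups of degree at most $n^2$ need to be considered.

## 1 Introduction.

Let $K$ be a finite Galois extension of $\mathbb{Q}$, with ring of integers $O_K$ and maximal abelian subextension $K^{ab}$. We call a subgroup of $GL_n(O_K)$ *stable* if it is finite and is mapped to itself by the entrywise action of $Gal(K/\mathbb{Q})$. Such groups arise when one extends the scalars of a positive definite quadratic lattice, and Kitaoka made the following prediction about them.

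**Conjecture 1** *Every stable subgroup of $GL_n(O_K)$ lies in $GL_n(O_{K^{ab}})$.*

There is a more explicit version. A group $G\subseteq GL_n(O_K)$ is of *A-type* if $\mathbb{Z}^n$ has a decomposition $M_1\oplus\dots\oplus M_k$ with this property: for each $g\in G$ there are a permutation $\pi$ of the indices and roots of unity $\epsilon_i\in K$ such that $\epsilon_i\,gM_i=M_{\pi(i)}$ for all $i$. The entries of such a group are sums of roots of unity of $K$, so the next conjecture implies the first.

**Conjecture 2** *Every stable subgroup of $GL_n(O_K)$ is of A-type.*

Kitaoka and Suzuki [3] proved Conjecture 2 when $Gal(K/\mathbb{Q})$ is nilpotent. For a prime ideal $\beta$, let $G(\beta)$ be the group of those $g\in G$ with $g\equiv 1 \pmod\beta$. The main theorem of Mazur's paper [4] reads as follows.

**Theorem 1** *Conjecture 1 holds in general, provided that it holds whenever, for some prime $p$:*

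*— no finite prime other than $p$ ramifies in $K$;*

*— the stable group $G$ is an elementary abelian $p$-group;*

*— the groups $G(\beta)$ with $\beta\mid p$ generate $G$, and each of them meets $GL_n(K^{ab})$ trivially.*

The proof in [4] examines a minimal counterexample. It depends on the theorem of Kitaoka and Suzuki, on a diagonalization lemma of theirs, and on Kitaoka's reduction to one ramified prime. It ends with an analysis of the possible Galois actions, with separate cases for $p=2$ and for scalar and non-scalar subgroups. Bartels and Malinin [1] later published a much longer argument for the conjecture itself. We do not use that work, and our subject is the reduction only.

The proof below needs neither the three auxiliary results nor the case analysis. We show by induction on $n$ that a stable group generated by its subgroups $G(\beta)$ is diagonalizable over $\mathbb{Z}$. The hypothesis is applied only to the center of the image of the group under the adjoint representation. This produces a non-scalar element with integral spectral projections, and these projections split $\mathbb{Z}^n$.

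Several ingredients come from earlier work. The subgroup generated by the $G(\beta)$ and the passage to a conjugation representation appear in [4], and Proposition 2 is a variant of Lemma 7 there. For abelian $K$, Proposition 1 is essentially Lemma 1 of [3]. Our use of commuting idempotents is a matrix form of the rigidity of groups of multiplicative type ([2], Exposé IX). The shortening comes from combining these ideas through Lemma 2.

## 2 Integral idempotents

Let $O$ be the ring of all algebraic integers. By a *prime* $\beta$ we mean from now on a maximal ideal of $O$. For $G\subseteq GL_n(O_K)$ the group $G(\beta)$ depends only on $\beta\cap O_K$, so this agrees with the notation above.

**Lemma 1** *Two commuting idempotents $e,f\in M_n(O)$ which are congruent modulo a prime $\beta$ are equal.*

*Proof:* The matrix $x=e-f$ satisfies $x(1-x^2)=0$. Since $\det(1-x^2)\equiv1\pmod\beta$, it follows that $x=0$. □

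For $g\in GL_n(O)$ let $Ad(g)\in GL_{n^2}(O)$ be the matrix of $X\mapsto gXg^{-1}$ in the basis of matrix units. Each entry of $Ad(g)$ is an entry of $g$ times an entry of $g^{-1}$. Hence $Ad$ maps $GL_n(O_K)$ into $GL_{n^2}(O_K)$, and it commutes with the Galois action and with reduction modulo any ideal. Its kernel consists of the scalar matrices.

If $g$ has finite order, the projection onto the eigenspace of an eigenvalue $\lambda$ along the other eigenspaces is
$$e_\lambda=\prod_{\mu\neq\lambda}\frac{g-\mu}{\lambda-\mu},$$
where $\mu$ runs over the remaining distinct eigenvalues.

**Lemma 2** *Let $p$ be a rational prime and $\zeta$ a primitive $p$-th root of unity. Suppose that $g\in GL_n(O)$ has finite order, that $Ad(g)^p=1$ and that $Ad(g)\equiv1 \pmod{1-\zeta}$. Then every $e_\lambda$ lies in $M_n(O)$.*

*Proof:* Modulo $1-\zeta$ the matrix $g$ commutes with all matrix units. So $g=c+(1-\zeta)Y$ with $c\in O$ and $Y\in M_n(O)$. The eigenvalues of $Y$ are algebraic integers, so each eigenvalue $\mu$ of $g$ is congruent to $c$ modulo $1-\zeta$. Thus $g-\mu\in(1-\zeta)M_n(O)$.

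Since $g^p$ is scalar, distinct eigenvalues $\lambda,\mu$ are roots of unity whose ratio is a primitive $p$-th root of unity. Therefore $\lambda-\mu$ is a unit times $1-\zeta$, and each factor in the formula for $e_\lambda$ is integral. □

## 3 Reduction

Let $\Gamma=Gal(\overline{\mathbb{Q}}/\mathbb{Q})$, let $I_\beta\subseteq\Gamma$ be the inertia group of $\beta$, and let $\mathbb{Q}^{ab}$ be the maximal abelian extension of $\mathbb{Q}$. We use two classical theorems (see [5], Chapter 14).

*Minkowski:* $\mathbb{Q}$ has no nontrivial extension unramified at all finite primes. Equivalently, the images of the groups $I_\beta$ generate the Galois group of every finite Galois extension of $\mathbb{Q}$.

*Kronecker–Weber:* a finite abelian extension of $\mathbb{Q}$ in which no finite prime other than $p$ ramifies lies in $\mathbb{Q}(\xi)$ for some root of unity $\xi$ of $p$-power order.

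For a stable group $G$, let $G_0$ be the subgroup generated by the $G(\beta)$ for all primes $\beta$. Each $G(\beta)$ is normal in $G$, and $\tau(G(\beta))=G(\tau\beta)$ for $\tau\in\Gamma$. So $G_0$ is normal and stable, and clearly $(G_0)_0=G_0$. The next lemma is standard.

**Lemma 3** *Let $G$ be a stable group.*

*(a) If $\beta\mid p$, then $G(\beta)$ is a $p$-group.*

*(b) $\Gamma$ acts trivially on $G/G_0$.*

*(c) If $G$ is a $p$-group, no finite prime other than $p$ ramifies in the field generated by its entries.*

*Proof:* Suppose that $x\in G(\beta)$ and $x^q=1$ for a prime $q\ne p$. Then $1+x+\dots+x^{q-1}\equiv q \pmod\beta$, so this matrix is nonsingular. Its product with $x-1$ is zero, so $x=1$. This proves (a).

For $\tau\in I_\beta$ and $g\in G$ we have $g^{-1}\tau(g)\in G(\beta)$. With Minkowski's theorem this gives (b). It also gives (c), because by (a) a stable $p$-group has $G(\beta)=1$ for all $\beta\nmid p$. □

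Call a stable group $E\subseteq GL_m(O_K)$ *special* if, for some $p$, it is an elementary abelian $p$-group generated by the $E(\beta)$ with $\beta\mid p$, and $E(\beta)\cap GL_m(\mathbb{Q}^{ab})=1$ for all these $\beta$. By Lemma 3(c), a special group and the field generated by its entries satisfy the three conditions of Theorem 1. A special group which satisfies Conjecture 1 is trivial, since all its generating subgroups $E(\beta)$ are then trivial.

**Lemma 4** *Suppose that $GL_m(O_K)$ has no nontrivial special subgroup. Let $H\subseteq GL_m(O_K)$ be stable, with $H=H_0\neq1$. Then the center of $H$ contains an element $z$ of some prime order $p$ such that $z\equiv1\pmod{1-\zeta}$, where $\zeta$ is a primitive $p$-th root of unity.*

*Proof:* By Lemma 3(a), $H$ is generated by normal subgroups of prime power order. It is therefore nilpotent, and each nontrivial normal subgroup meets its center $Z$ nontrivially. Choose $p$ such that $H(\beta)\ne1$ for some $\beta\mid p$. Let $E$ be the group generated by the subgroups
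$$\{x\in Z\cap H(\beta): x^p=1\},\qquad \beta\mid p .$$
Then $E$ is a nontrivial, stable, elementary abelian $p$-group, generated by the $E(\beta)$ with $\beta\mid p$. As $E$ is not special, the group $A=E(\beta)\cap GL_m(\mathbb{Q}^{ab})$ is nontrivial for some $\beta\mid p$.

By Lemma 3(c) and the Kronecker–Weber theorem, $A\subseteq GL_m(\mathbb{Z}[\xi])$ for a root of unity $\xi$ of order $p^k$, $k\geq1$. Only one prime ideal of $\mathbb{Z}[\xi]$ lies over $p$, so $A$ is stable. The $p$-group $Gal(\mathbb{Q}(\xi)/\mathbb{Q}(\zeta))$ acts on the nontrivial $p$-group $A$, and hence fixes some $z\neq1$. The entries of $z-1$ lie in $\beta\cap\mathbb{Z}[\zeta]=(1-\zeta)\mathbb{Z}[\zeta]$. □

**Proposition 1** *Suppose that $GL_m(O_K)$ has no nontrivial special subgroup for any $m\le n^2$. Then every stable group $G\subseteq GL_n(O_K)$ with $G=G_0$ is conjugate under $GL_n(\mathbb{Z})$ to a group of diagonal matrices.*

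*Proof:* We use induction on $n$. If $G$ consists of scalars, in particular if $n=1$, there is nothing to prove. Otherwise $H=Ad(G)$ is a nontrivial stable subgroup of $GL_{n^2}(O_K)$, and $H=H_0$ because $Ad(G(\beta))\subseteq H(\beta)$. Take $z\in H$ as in Lemma 4 and write $z=Ad(g)$ with $g\in G$. Then $g$ is not scalar, so it has at least two eigenvalues. By Lemma 2, each of its projections $e=e_\lambda$ lies in $M_n(O)$. We apply Lemma 1 twice.

First let $h\in G(\beta)$ for some $\beta$. Since $z$ is central in $H$, the matrix $hgh^{-1}$ is a scalar multiple of $g$. Thus $e$ and $heh^{-1}$ are both polynomials in $g$, and they commute. They are congruent modulo $\beta$, so they are equal. As $G=G_0$, all of $G$ commutes with $e$.

Next let $\tau\in I_\beta$ for some $\beta$. The idempotent $\tau(e)$ is a polynomial in $\tau(g)\in G$, so it commutes with $e$. It is congruent to $e$ modulo $\beta$, so $\tau(e)=e$. By Minkowski's theorem, $e\in M_n(\mathbb{Z})$.

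We obtain a decomposition $\mathbb{Z}^n=\bigoplus_\lambda e_\lambda\mathbb{Z}^n$ into summands of rank less than $n$. In a basis of $\mathbb{Z}^n$ adapted to it, $G$ is block diagonal. The image of $G$ in each block is stable and is generated by its own congruence subgroups, since these contain the images of the $G(\beta)$. The inductive hypothesis diagonalizes each block over $\mathbb{Z}$. □

**Proposition 2** *If $G\subseteq GL_n(O_K)$ is stable and $G_0$ consists of diagonal matrices, then $G$ is of A-type.*

*Proof:* Let $\chi_1,\dots,\chi_k$ be the distinct characters of $G_0$ which occur on the diagonal. Let $M_i\subseteq\mathbb{Z}^n$ be spanned by the standard basis vectors on which $G_0$ acts by $\chi_i$. Fix $g\in G$. Since $g$ normalizes $G_0$, there is a permutation $\pi$ such that $g$ maps $O_K\otimes M_i$ isomorphically onto $O_K\otimes M_{\pi(i)}$. Fix $i$, and let $B\in GL_r(O_K)$ be the matrix of this isomorphism in the standard bases.

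By Lemma 3(b), for each $\tau\in\Gamma$ we have $\tau(g)=gd_\tau$ with $d_\tau\in G_0$. Hence $\tau(B)=\chi_i(d_\tau)B$. The ratios of the nonzero entries of $B$ are therefore rational, and we can write $B=uC$, where $u\in K$ and the entries of $C$ are rational integers with greatest common divisor $1$.

Now $u$ is a $\mathbb{Z}$-linear combination of the entries of $B$, so $u\in O_K$. As $u^r\det C=\det B$ is a unit, $u$ is a unit and $C\in GL_r(\mathbb{Z})$. Finally, $\tau(u)=\chi_i(d_\tau)u$ for all $\tau$, so $u^{|G_0|}$ is a rational unit. Thus $u$ is a root of unity in $K$, and $u^{-1}gM_i=M_{\pi(i)}$. □

The two propositions combine to give the reduction in the following sharper form.

**Theorem 2** *Fix $K$ and $n$. Suppose that Conjecture 1 holds for the special subgroups of $GL_m(O_K)$ for all $m\le n^2$. Then every stable subgroup of $GL_n(O_K)$ is of A-type, and so lies in $GL_n(O_{K^{ab}})$. In particular, Theorem 1 holds.*

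*Proof:* The hypothesis says that these special subgroups are trivial. Let $G\subseteq GL_n(O_K)$ be stable. Conjugation by $GL_n(\mathbb{Z})$ respects stability, the subgroups $G(\beta)$ and the property of being of A-type. By Proposition 1 we may therefore assume that $G_0$ is diagonal, and Proposition 2 applies. The assumption of Theorem 1 covers all special groups, so it gives the present hypothesis for every $K$ and $n$. □

**Remark 1.** The theorem of Kitaoka and Suzuki, which is an input in [4], follows from Theorem 2. Let $Gal(K/\mathbb{Q})$ be nilpotent, and suppose that $E\subseteq GL_m(O_K)$ is a nontrivial special $p$-group. Let $F$ be the field generated by its entries, and let $\beta\mid p$. By Lemma 3(c) and Minkowski's theorem, the conjugates of the inertia group at $\beta$ generate $Gal(F/\mathbb{Q})$. Maximal subgroups of a finite nilpotent group are normal, so this inertia group is all of $Gal(F/\mathbb{Q})$. Hence $F$ has only one prime ideal over $p$, and $E=E(\beta)$. The wild inertia group is a normal $p$-subgroup with cyclic quotient. It fixes a nontrivial element of $E$, which then lies in $E(\beta)\cap GL_m(\mathbb{Q}^{ab})$. This is a contradiction.

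**Remark 2.** Mazur asks in [4] for a reduction which does not increase the dimension. The proof above does not achieve this, since it uses $Ad$. However, $Ad$ is never iterated, because the induction continues with blocks of the original representation. This is the reason for the bound $n^2$ in Theorem 2.

## References

[1] H.-J. Bartels, D. A. Malinin, *Finite Galois stable subgroups of $GL_n$*, in: Noncommutative Algebra and Geometry, Lect. Notes Pure Appl. Math. 243, Chapman & Hall/CRC, 2006, 1–22.

[2] M. Demazure, A. Grothendieck, *Schémas en groupes II* (SGA 3), Lecture Notes in Math. 152, Springer, 1970.

[3] Y. Kitaoka, H. Suzuki, *Finite arithmetic subgroups of $GL_n$, IV*, Nagoya Math. J. 142 (1996), 183–188.

[4] M. Mazur, *Finite arithmetic subgroups of $GL_n$*, arXiv:math/9803170 (1998).

[5] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Graduate Texts in Math. 83, Springer, 1997.
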